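# Critical points of the Brezis–Ekeland functional: a proof by explicit descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poliakovsky proved that, for a large class of nonmonotone evolution equations, every critical point of the Brezis–Ekeland functional is a solution. His proof shows that a certain residual solves a backward adjoint problem and therefore vanishes. We show that the adjoint problem is unnecessary. At any admissible function that is not a solution, a weighted moving average of the residual gives a descent direction, because of the inequality $2(a,b)\le |a|^2+|b|^2$. This yields a short, self-contained proof of the whole theorem.

## 1. The theorem

Let $X$ be a real reflexive Banach space, continuously and densely embedded in a Hilbert space $H$, so that $X\subset H\subset X^*$. The norms of $X$ and $H$ are $\|\cdot\|$ and $|\cdot|$. The pairing $\langle x,y\rangle$ of $X$ with $X^*$ equals the inner product $(x,y)$ when $y\in H$.

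Fix $T>0$, $q\ge2$, $p=q/(q-1)$, $\lambda\in\{0,1\}$ and $u_0\in H$. The following hypotheses are those of [7, Theorem 1.1]. They hold for all $x,h\in X$ and $t\in[0,T]$. In them $C_0>0$, the functions $g,\hat g:[0,\infty)\to(0,\infty)$ are nondecreasing, and $\mu,\hat\mu\in L^1(0,T)$ are nonnegative.

**(H1)** The function $\Psi_t:X\to[0,\infty)$ is strictly convex and Gâteaux differentiable, $\Psi_t(0)=0$, the map $(x,t)\mapsto\Psi_t(x)$ is Borel, and
$$C_0^{-1}\|x\|^q-C_0\le\Psi_t(x)\le C_0\|x\|^q+C_0 .$$

**(H2)** The map $\Lambda_t:X\to X^*$ is Gâteaux differentiable, and $\Lambda_\cdot(0)\in L^p(0,T;X^*)$. The map $(x,t)\mapsto\Lambda_t(x)$ is Borel and takes separable sets to separable sets. Moreover,
$$\|D\Lambda_t(x)\|_{\mathcal L(X;X^*)}\le g(|x|)\big(\|x\|^{q-2}+\mu(t)^{(q-2)/q}\big).$$

**(H3)** One has
$$\big\langle h,\ \lambda\{D\Psi_t(\lambda x+h)-D\Psi_t(\lambda x)\}+D\Lambda_t(x)h\big\rangle\ge-\hat g(|x|)\big(\|x\|^q+\hat\mu(t)\big)|h|^2 .$$

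The space $V=L^q(0,T;X)$ is reflexive, with dual $V^*=L^p(0,T;X^*)$ and pairing $[v,f]=\int_0^T\langle v,f\rangle\,dt$. Put
$$\Phi(v)=\int_0^T\Psi_t(v(t))\,dt,\qquad \Phi^*(f)=\sup_{v\in V}\big([v,f]-\Phi(v)\big),\qquad N(v)(t)=\Lambda_t(v(t)).$$
The Borel assumptions make $\Psi_t(v(t))$ measurable and $N(v)$ strongly measurable.

Let $\mathcal R=\{u\in V:u'\in V^*\}$. It is classical, and reproved in the Appendix, that $\mathcal R\subset C([0,T];H)$ and
$$|u(t)|^2-|u(s)|^2=2\int_s^t\langle u,u'\rangle\qquad(u\in\mathcal R).\tag{1}$$
Call $u\in\mathcal R$ *admissible* if $u(0)=u_0$, and let $\mathcal R_0=\{h\in\mathcal R:h(0)=0\}$. For admissible $u$ define
$$J(u)=\Phi(\lambda u)+\Phi^*\big(-u'-N(u)\big)+\lambda[u,N(u)]+\frac\lambda2\big(|u(T)|^2-|u_0|^2\big).$$

**Theorem.** *Assume (H1)–(H3).*

**(a)** *For admissible $u$ and $h\in\mathcal R_0$, the value $J(u)$ is finite, and the finite limit $J'(u)h=\lim_{s\to0}\big(J(u+sh)-J(u)\big)/s$ exists.*

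**(b)** *For admissible $u$ the following are equivalent:*

- *(i) $J'(u)h=0$ for all $h\in\mathcal R_0$;*
- *(ii) $u$ minimizes $J$ among admissible functions;*
- *(iii) $J(u)=0$;*
- *(iv) $u'+N(u)+D\Phi(\lambda u)=0$.*

**(c)** *At most one admissible function satisfies (iv).*

**(d)** *Suppose that $X$ is separable or, more generally, that $t\mapsto D\Psi_t(v(t))$ is strongly measurable for every $v\in V$. Then, for $v\in V$ and $f\in V^*$,*
$$D\Phi(v)(t)=D\Psi_t(v(t))\ \text{ a.e.},\qquad \Phi^*(f)=\int_0^T\Psi_t^*(f(t))\,dt,\tag{2}$$
*where $\Psi_t^*$ is the Legendre transform of $\Psi_t$.*

With the formulas (2) inserted, parts (a)–(c) are exactly Theorem 1.1 of [7].

The measurability in (d) costs no generality relative to [7]. That paper takes strong measurability of such superpositions for granted: see the functions $W_u$ and $P_u$ in the proof of its Theorem 3.1. Section 6 shows that without it the version written with the pointwise formulas is false. Parts (a)–(c), as stated here, hold for every reflexive $X$ under (H1)–(H3) alone.

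## 2. Previous work and what is new

The variational principle is due to Brezis and Ekeland [1] and Nayroles [6]. Ghoussoub's self-dual theory [3] shows in many situations that the minimum is zero. The theorem on arbitrary critical points of the generally nonconvex functional $J$ is Poliakovsky's [7]. It is applied in [8], and the same method is used for the Navier–Stokes equations in [9]. We know of no proof of the general theorem other than the one in [7].

The main point is the implication (i)$\Rightarrow$(iv), that is, the vanishing of the residual
$$w=\lambda u-D\Phi^*\big(-u'-N(u)\big).$$
After computing the first variation, the proof in [7] takes five steps:

1. It derives an adjoint evolution equation for $w$.
2. It estimates the terms of that equation to show that $w\in\mathcal R$.
3. It identifies the terminal value $w(T)=0$ by a further integration by parts.
4. It applies the energy identity to $w$.
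5. It concludes with a backward Gronwall argument.

**We replace these five steps by one explicit choice of test function.** For *every* admissible $u$, critical or not, we write down $h_\varepsilon\in\mathcal R_0$ such that
$$\liminf_{\varepsilon\downarrow0}J'(u)h_\varepsilon\ \ge\ \int_0^T|w|^2\,dt.\tag{3}$$
The residual is never differentiated and needs no boundary values. Inequality (3) also says more than (i)$\Rightarrow$(iv): whenever $u$ is not a solution, $-h_\varepsilon$ is a descent direction for small $\varepsilon$.

There is a second simplification. We take the Legendre transform once, on $V$, instead of at each time. This removes the growth estimates for $\Psi_t^*$, $D\Psi_t$ and $D\Psi_t^*$, and the domination argument for the conjugate term, which occupy much of [7, Lemmas 2.3 and 3.1].

The residual and the formula for the first variation come from [7]. So does the energy argument for uniqueness, in which we supply a step left implicit there. Steklov averages and exponential weights are classical tools [4]. The use of a residual as a descent direction has a finite-dimensional precedent in Fukushima's work on gap functions [2]. In least-squares methods such as [5], a descent direction is obtained by solving a linearized problem. Here no linearized problem has to be solved.

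We use no result of [7], only textbook integration theory and functional analysis.

## 3. The first variation: proof of (a)

**The functional $\Phi$.** By (H1), $\Phi$ is strictly convex, bounded on bounded sets, and satisfies $\Phi(v)\ge C_0^{-1}\|v\|_V^q-C_0T$. In particular it is continuous and weakly lower semicontinuous.

For $v,h\in V$ and $0<|s|\le1$, convexity gives
$$\Psi_t(v)-\Psi_t(v-h)\le\frac{\Psi_t(v+sh)-\Psi_t(v)}s\le\Psi_t(v+h)-\Psi_t(v).$$
By dominated convergence, the directional derivative of $\Phi$ is
$$[h,D\Phi(v)]=\int_0^T\langle h,D\Psi_t(v)\rangle\,dt.\tag{4}$$
The right side is linear in $h$ and at most $\Phi(v+h)$, so it does define an element $D\Phi(v)\in V^*$.

**Its conjugate.** For $f\in V^*$, the direct method shows that $\Phi-[\,\cdot\,,f]$ has a unique minimizer $z=z(f)$. It is characterized by $D\Phi(z)=f$, and $\Phi^*(f)=[z,f]-\Phi(z)$. We need the chain rule
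$$\frac{f_s-f}s\to\dot f\ \text{ in }V^*\quad\Longrightarrow\quad\frac{\Phi^*(f_s)-\Phi^*(f)}s\to[z,\dot f]\qquad(s\to0).\tag{5}$$

To prove it, let $z_s=z(f_s)$. Comparison with $0$ gives $\Phi(z_s)\le[z_s,f_s]$, so $z_s$ stays bounded as $s\to0$. By weak lower semicontinuity, every weak subsequential limit minimizes $\Phi-[\,\cdot\,,f]$. Hence $z_s\rightharpoonup z$. The definition of $\Phi^*$ gives
$$[z,f_s-f]\le\Phi^*(f_s)-\Phi^*(f)\le[z_s,f_s-f],$$
and (5) follows.

**The operator $N$.** Let $u,h\in\mathcal R$ and $b=1+\|u\|+\|h\|+\mu^{1/q}\in L^q(0,T)$. Since $u$ and $h$ are bounded in $H$, (H2) gives
$$\|D\Lambda_t(u+sh)\|_{\mathcal L(X;X^*)}\le Cb^{q-2}\qquad(|s|\le1).$$
By Hölder's inequality, $(Bv)(t)=D\Lambda_t(u(t))v(t)$ defines a bounded linear operator $B:V\to V^*$. Here $Bv$ is strongly measurable because it is a pointwise limit of difference quotients.

By the mean value inequality, the $X^*$-norm of $\big(N(u+sh)-N(u)\big)/s$ is bounded pointwise by $Cb^{q-1}\in L^p(0,T)$. The case $u=0$, $s=1$ shows that $N$ maps $\mathcal R$ into $V^*$. Dominated convergence then gives
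$$\frac{N(u+sh)-N(u)}s\to Bh\quad\text{in }V^*.\tag{6}$$

**The derivative of $J$.** For admissible $u$ put
$$f=-u'-N(u),\qquad z=z(f),\qquad w=\lambda u-z\in V.$$
By (1),
$$J(u)=\Phi(\lambda u)+\Phi^*(f)-[\lambda u,f],\tag{7}$$
which is finite. When $u$ is replaced by $u+sh$ with $h\in\mathcal R_0$, the derivative of $f$ at $s=0$ is $-h'-Bh$, by (6). Differentiate (7) using (4) and (5), and substitute $f=D\Phi(\lambda u-w)$. The result is
$$J'(u)h=[w,h']+\ell(h),\tag{8}$$
where
$$\ell(h)=\lambda\big[h,\ D\Phi(\lambda u)-D\Phi(\lambda u-w)\big]+[w,Bh].$$
This proves (a). Note that $\ell$ is a continuous linear functional on all of $V$.

## 4. The descent direction: proof of (b)

By (7), $J(u)$ is the value of $\Phi-[\,\cdot\,,f]$ at $\lambda u$ minus its minimum value. Hence $J\ge0$, and
$$J(u)=0\iff w=0\iff D\Phi(\lambda u)=f.$$
Thus (iv)$\Leftrightarrow$(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) by (a). It remains to prove (3), which shows that (i) forces $w=0$.

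Define
$$k(t)=\hat g\Big(\max_{[0,T]}|u|\Big)\big(\|u(t)\|^q+\hat\mu(t)\big),\qquad \rho(t)=\exp\Big(2\int_0^t(k+1)\Big).$$
Since $0\le k\in L^1(0,T)$, the weight $\rho\ge1$ is bounded and increasing, and $\rho'=2(k+1)\rho$ a.e. For $t<0$ set $w(t)=0$ and $\rho(t)=1$. Our test function is
$$\boxed{\,h_\varepsilon(t)=\frac1\varepsilon\int_{t-\varepsilon}^t\rho(s)\,w(s)\,ds.\,}$$
It belongs to $W^{1,q}(0,T;X)$ and vanishes at $0$. Since $p\le q$, it lies in $\mathcal R_0$. We estimate the two terms of (8).

**The term $[w,h_\varepsilon']$.** Let $E=\rho|w|^2$, which is integrable because $q\ge2$. The inequality $2(a,b)\le|a|^2+|b|^2$ gives, for a.e. $t$,
$$\begin{aligned}
\varepsilon\langle w(t),h_\varepsilon'(t)\rangle
&=\rho(t)|w(t)|^2-\rho(t-\varepsilon)\big(w(t),w(t-\varepsilon)\big)\\
&\ge\tfrac12\big(\rho(t)-\rho(t-\varepsilon)\big)|w(t)|^2+\tfrac12\big(E(t)-E(t-\varepsilon)\big).
\end{aligned}$$
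In the last line the first term is nonnegative, and the integral of the second over $(0,T)$ is $\frac12\int_{T-\varepsilon}^TE\ge0$. Integrate, divide by $\varepsilon$ and apply Fatou's lemma:
$$\liminf_{\varepsilon\downarrow0}\,[w,h_\varepsilon']\ge\frac12\int_0^T\rho'|w|^2\,dt=\int_0^T\rho\,(k+1)|w|^2\,dt.\tag{9}$$

**The term $\ell(h_\varepsilon)$.** By continuity of translations, $h_\varepsilon\to\rho w$ in $V$. So, by (4),
$$\ell(h_\varepsilon)\to\ell(\rho w)=\int_0^T\rho\,m\,dt,\tag{10}$$
where
$$m=\big\langle w,\ \lambda\{D\Psi_t(\lambda u)-D\Psi_t(\lambda u-w)\}+D\Lambda_t(u)w\big\rangle\in L^1(0,T).$$
Hypothesis (H3) with $x=u(t)$ and $h=-w(t)$ gives $m\ge-k|w|^2$.

Now add (9) and (10). This is legitimate even if the right side of (9) is infinite, because the limit in (10) is finite. We obtain
$$\liminf_{\varepsilon\downarrow0}J'(u)h_\varepsilon\ge\int_0^T\rho\,\big((k+1)|w|^2+m\big)\,dt\ge\int_0^T|w|^2\,dt.$$
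This proves (3), and with it (b). ∎

## 5. Uniqueness: proof of (c)

Let $u,v$ be admissible solutions and $d=u-v$. Let $M$ bound $|u|$ and $|v|$ on $[0,T]$, and put
$$K=\hat g(M)\big(\|u\|^q+\|v\|^q+\hat\mu\big)\in L^1(0,T).$$
For a.e. fixed $t$, consider the real functions
$$\alpha(s)=\big\langle d,D\Psi_t(\lambda(v+sd))\big\rangle,\qquad \beta(s)=\big\langle d,\Lambda_t(v+sd)\big\rangle.$$
The function $\alpha$ is nondecreasing by convexity. By (H2), $\beta$ is differentiable and is Lipschitz on $[0,1]$.

Apply (H3) with $x=v+sd$ and $h=\tau d$, where $s\in[0,1]$ and $\tau>0$, and divide by $\tau^2$. For either value of $\lambda$ this gives
$$\frac{\alpha(s+\tau)-\alpha(s)}\tau+\beta'(s)\ge-K|d|^2.$$
So $\alpha'+\beta'\ge-K|d|^2$ for a.e. $s\in[0,1]$. Since $\alpha(1)-\alpha(0)\ge\int_0^1\alpha'$, it follows that
$$\big\langle d,\ D\Psi_t(\lambda u)-D\Psi_t(\lambda v)+\Lambda_t(u)-\Lambda_t(v)\big\rangle\ge-K|d|^2.$$
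Subtract the two equations and pair with $\mathbf 1_{(0,t)}d$. By (1) and (4),
$$|d(t)|^2\le2\int_0^tK|d|^2 .$$
Gronwall's inequality gives $d=0$. ∎

## 6. The pointwise formulas: proof of (d)

Take $h=\mathbf 1_Ax$ in (4), with $A\subset(0,T)$ measurable. This shows that, for each $x\in X$,
$$\big\langle x,\ D\Psi_t(v(t))-D\Phi(v)(t)\big\rangle=0\quad\text{for a.e. }t.$$
Under either assumption in (d), the second entry lies for a.e. $t$ in a fixed separable subspace of $X^*$. (A separable reflexive space has a separable dual.) Countably many $x\in X$ separate the points of that subspace, so the first formula in (2) follows.

For $z=z(f)$ we now have $D\Psi_t(z(t))=f(t)$ a.e. By convexity,
$$\Psi_t^*(f(t))=\langle z(t),f(t)\rangle-\Psi_t(z(t))\quad\text{a.e.}$$
Integrating gives the second formula. ∎

This completes the proof of the theorem. The following example is not part of the proof. It justifies the comment on measurability in Section 1.

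**Example.** Let $T=1$, $q=2$, $\lambda=1$ and $\Lambda_t=0$. Let $X=H=\mathbb R\oplus\ell^2([0,1])$, with points $x=(\xi,y)$, and put
$$\Psi_t(x)=\tfrac12|x|^2+\tfrac12\,\xi\,y_t,\qquad u_0=(1,0).$$
This quadratic form lies between $\frac14|x|^2$ and $\frac34|x|^2$.

It is also jointly Borel, because for $c>0$ the sets $\{(y,t):\pm y_t\ge c\}$ are closed. Indeed, let $(y^n,t_n)$ lie in such a set and converge to $(y,t)$. Then eventually $|y_{t_n}|\ge c/2$. Only finitely many indices have this property, so eventually $t_n=t$, and the limit lies in the set. Thus (H1)–(H3) hold.

At points with $y_t=0$ one computes
$$\Psi_t(x)=\tfrac12|x|^2,\qquad \Psi_t^*(x)=\tfrac12|x|^2+\tfrac16\xi^2.$$
Outside a null set, a strongly measurable function $(\xi(t),y(t))$ has all its values supported on one countable set of coordinates. Hence $y_t(t)=0$ for a.e. $t$. Apply this to an admissible $u=(\xi,y)$ and to $u'$. The functional written with $\int\Psi_t^*$ in place of $\Phi^*$ then equals
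$$\int_0^1\Big(\tfrac12|u+u'|^2+\tfrac16(\xi')^2\Big)dt.$$
It is convex, continuous and coercive on the admissible functions in $H^1(0,1;H)$, so it has a minimizer. It never vanishes, since $\xi'=0$ and $\xi+\xi'=0$ contradict $\xi(0)=1$. So (ii) does not imply (iii) for that functional.

## Appendix: the energy identity (1)

Extend $u\in\mathcal R$ to an even $2T$-periodic function and mollify in time. This gives $u_n\in C^1([0,T];X)$ with $u_n\to u$ in $V$ and $u_n'\to u'$ in $V^*$.

For $v\in C^1([0,T];X)$, identity (1) is the chain rule. Averaging it over $s$ gives
$$\max_{[0,T]}|v|^2\le\frac1T\int_0^T|v|^2\,dt+2\|v\|_V\|v'\|_{V^*}.$$
Taking $v=u_n-u_j$ shows that $(u_n)$ converges in $C([0,T];H)$. Its limit represents $u$, and (1) passes to the limit. ∎
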